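\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage,hyperref}
\newcommand{\C}{\mathbb C}
\newcommand{\goc}{\mathfrak c}
\newcommand{\gog}{\mathfrak g}
\newcommand{\gob}{\mathfrak b}
\newcommand{\calN}{\mathcal N}
\newcommand{\calD}{\mathcal D}
\newcommand{\calA}{\mathcal A}
\newcommand{\calM}{\mathcal M}
\newcommand{\HH}{\mathsf H}
\newcommand{\Asp}{\mathsf A}
\newcommand{\eu}{\mathbf h}
\newcommand{\git}{/\!/}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Irr}{Irr}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{theoremno}{Theorem}
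\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\newtheorem{ntz}[lemma]{Notation}

\title{The Bernstein--Sato roots of polar invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{center}\textbf{Abstract}\end{center}
\noindent Let $f$ be a homogeneous invariant of a polar representation, for instance of a Vinberg $\theta$-group, whose restriction to a Cartan subspace has an isolated critical point. We compute the roots of the Bernstein--Sato polynomial of $f$ from the action of the little Weyl group on the Milnor algebra of the restriction. The answer is exact when the radial parts map is surjective, as it is for symmetric spaces. In general it is exact up to further roots obtained by subtracting positive integers. For every polar representation we deduce the integrability exponent of the quotient map, and a necessary and sufficient condition for the Eisenbud--Frenkel theorem on jets of the null cone to hold.

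\tableofcontents

\section{Introduction}

The subject of this paper is an equivariant version of the formula for the Bernstein--Sato polynomial of a homogeneous isolated singularity. We begin with that formula. The Bernstein--Sato polynomial of a non-constant polynomial $f$ on a complex vector space $V$ is the monic polynomial $b_f(s)$ of least degree such that $b_f(s)f^s\in\calD(V)[s]f^{s+1}$, where $\calD(V)$ is the Weyl algebra. It is always divisible by $s+1$.

\begin{theoremno}[see \cite{Yano}]
Let $F$ be a homogeneous polynomial of degree $L\geq2$ in $r$ variables, with no critical point other than $0$, and let $\Jac(F)=\C[x_1,\dots,x_r]/(\partial_1F,\dots,\partial_rF)$. The roots of $b_F(s)/(s+1)$ are simple, and they are the numbers $-(r+j)/L$ with $\Jac(F)_j\neq0$.
\end{theoremno}

An invariant of a connected reductive group is usually singular along much of the null cone, so this theorem does not apply to it. When the invariant ring has a single generator, the methods of the theory of prehomogeneous vector spaces are available; see \cite{Lev} and \cite{Lor}. In higher rank, Opdam \cite{Opd} computed the Bernstein--Sato polynomial of the discriminant on the quotient of a Coxeter group. We know of no formula in higher rank for a general invariant on the representation itself, even for the trace of a power of a matrix.

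A second problem concerns the null cone. Kostant \cite{Kos} proved that $\C[\gog]$ is free over its invariants for a semisimple Lie algebra $\gog$. Eisenbud and Frenkel \cite[Appendix]{Mu1} extended this to arc spaces, by showing that all jet schemes of the nilpotent cone are irreducible complete intersections. Kostant's theorem also holds for symmetric spaces \cite{KR} and for periodically graded Lie algebras \cite{Vin}. Its extension to arcs does not always hold there: the null cone of symmetric $3\times3$ matrices has a cusp among its transverse slices \cite{Sek}. One would like to decide from the root data when it does.

We treat both problems for polar representations, a class which contains all the examples just mentioned.

\subsection*{Polar representations}

Let $G$ be a connected reductive group over $\C$, with Lie algebra $\gog$. Following Dadok and Kac \cite{DK}, a representation $V$ is \emph{polar} if there is $v\in V$ with closed orbit such that $\goc=\{x\in V:\gog x\subset\gog v\}$ has dimension $r=\dim V\git G$. The group $W=N_G(\goc)/Z_G(\goc)$ is then a complex reflection group, and restriction identifies $\C[V]^G$ with $\C[\goc]^W$. We assume $r\geq1$.

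\begin{ntz}[The quotient]
Let $p_1,\dots,p_r$ be homogeneous generators of $\C[V]^G$, of degrees $d_1,\dots,d_r$. We put
\[
\pi=(p_1,\dots,p_r):V\to\C^r,\qquad \calN=\pi^{-1}(0),\qquad d=\sum_id_i,\qquad |\pi(x)|=\max_i|p_i(x)|^{1/d_i}.
\]
The null cone $\calN$ is taken with its scheme structure. It meets $\goc$ only at the origin, so it is a complete intersection of codimension $r$. The number of reflections of $W$ is $N=d-r$. For representations on spaces of matrices, $|\pi|$ is comparable to the spectral radius. We write $J_m$ and $J_\infty$ for jet and arc schemes.
\end{ntz}

\begin{ntz}[Rank one data]\label{ntz:rankone}
Let $\calA$ be the set of reflecting hyperplanes. For $H\in\calA$ let $\alpha_H$ be an equation of $H$, and let $W_H$ be its pointwise stabilizer, which is cyclic of order $\ell_H$. The slice representation at a general point of $H$ has, apart from linear invariants, a single fundamental invariant $\delta_H$, of degree $\ell_H$. As in \cite{BLNS} we write
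\[
b_{\delta_H}(s)=\prod_{j=1}^{\ell_H}(s+\lambda_{H,j}),\qquad \lambda_{H,\ell_H}=1,
\]
with a numbering which is constant on $W$-orbits. The $\lambda_{H,j}$ are positive rational numbers. If $\ell_H=2$, then $\delta_H$ is a quadratic form and $2\lambda_{H,1}$ is its rank.
\end{ntz}

\begin{definition}\label{def:weights}
For $\tau\in\Irr W$, let $\varepsilon(\tau)$ be the least degree in which $\tau$ occurs in $\C[\goc]$. Let $n_{H,j}(\tau)$ be the multiplicity in $\tau$ of the character by which $W_H$ acts on $\alpha_H^j$. We define
\[
c(\tau)=\frac1{\dim\tau}\sum_{H\in\calA}\sum_{j=0}^{\ell_H-1}(\ell_H\lambda_{H,j+1}-j-1)\,n_{H,j}(\tau),\qquad h(\tau)=r+\varepsilon(\tau)+c(\tau),
\]
and $\nu=\min_\tau h(\tau)$.
\end{definition}

Let $\rho$ be the character spanned by the Jacobian $\prod_H\alpha_H^{\ell_H-1}$. It has $\varepsilon(\rho)=N$ and $c(\rho)=0$. Hence $h(\rho)=d$ and $\nu\leq d$.

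We call a homogeneous $f\in\C[V]^G$ of degree $L\geq2$ \emph{nondegenerate} if $F=f|_\goc$ has no critical point other than $0$. A general invariant of degree $L$ is nondegenerate whenever all the $d_i$ divide $L$. For nondegenerate $f$ we put
\[
R(f)=\Big\{-\frac{r+j+c(\tau)}L\ :\ \tau\in\Irr W\text{ occurs in }\Jac(F)_j\Big\}.
\]
These are our main results.

\begin{theorem}\label{thm:roots}
Let $f$ be a nondegenerate invariant of a polar representation $V$.
\begin{enumerate}
\item Every element of $R(f)$ is a root of $b_f(s)/(s+1)$. Every root of $b_f$ has the form $u-i$, with $u\in R(f)\cup\{-1\}$ and $i$ a non-negative integer.
\item Suppose that the radial parts map of $V$ is surjective. This is the case if $V$ is a symmetric space, or if $W$ is a Weyl group with no factor of type $E$ or $F$. Then the set of roots of $b_f(s)/(s+1)$ is exactly $R(f)$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:nullcone}
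Let $V$ be any polar representation.
\begin{enumerate}
\item The function $|\pi|^{-2t}$ is locally integrable on $V$ if and only if $t<\nu$.
\item The following conditions are equivalent:
\begin{enumerate}
\item $h(\tau)\geq d$ for every $\tau\in\Irr W$;
\item $J_m\calN$ is a complete intersection of codimension $(m+1)r$ in $J_mV$ for every $m$;
\item $\C[J_\infty V]$ is a free module over $\C[J_\infty(V\git G)]$;
\item the log canonical threshold of the ideal of $\calN$ is $r$.
\end{enumerate}
\item If $h(\tau)>d$ for every $\tau\neq\rho$, then $\calN$ has rational singularities and all its jet schemes are reduced and irreducible.
\end{enumerate}
\end{theorem}

For trivial $G$, Theorem \ref{thm:roots} gives the classical set of roots. For the adjoint representation, Theorem \ref{thm:nullcone} gives the theorem of Eisenbud and Frenkel. Three things are left open: the multiplicities of the roots in general, the possible presence of shifted roots when surjectivity is not known, and the converse of Theorem \ref{thm:nullcone}(3).

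The proof rests on the theorem of Bellamy, Levasseur, Nevins and Stafford \cite{BLNS} that radial parts of invariant differential operators lie in a spherical Cherednik algebra. The link between Bernstein--Sato polynomials and Cherednik parameters in rank one goes back to Levasseur \cite{Lev}. Our computation over the Cherednik algebra follows the classical treatment of isolated singularities \cite{Yano}, with Dunkl operators in place of partial derivatives. The passage from thresholds to jets uses Musta\c t\u a's results \cite{Mu1,Mu2}, as in the work of Eisenbud and Frenkel.

\subsection*{Description of the Work}

Section \ref{sec:rec} collects the results that we quote. In Section \ref{sec:cher} we solve the functional equation for $F^s$ over the Cherednik algebra. The module which controls it turns out to be induced from $\Jac(F)$. In Section \ref{sec:comp} we compare this equation with the one on $V$ and prove Theorem \ref{thm:roots}. Section \ref{sec:null} proves Theorem \ref{thm:nullcone}, by applying the first theorem to a general invariant of large degree, and then works out the criterion in several families. Appendix \ref{sec:adj} treats the adjoint representation and determines the full Bernstein--Sato polynomial of $\tr X^L$.

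\section{Recollections}\label{sec:rec}

\subsection{The Cherednik algebra}\label{ssec:cher}

Let $e\in\C W$ be the trivial idempotent. Let $e_{H,j}\in\C W_H$ be the idempotent of the character of $\alpha_H^j$. Put $\kappa_{H,0}=0$ and $\kappa_{H,j}=\lambda_{H,j}-j/\ell_H$ for $1\leq j\leq\ell_H$, so that also $\kappa_{H,\ell_H}=0$. The Dunkl operators are
\[
T_y=\partial_y+\sum_{H\in\calA}\frac{\alpha_H(y)}{\alpha_H}\sum_{j=0}^{\ell_H-1}\ell_H\kappa_{H,j}\,e_{H,j},\qquad y\in\goc.
\]
They commute and they preserve $\C[\goc]$. For an invariant function $u$ and any function $g$ we have
\begin{equation}\label{eq:leibniz}
T_y(gu)=T_y(g)\,u+g\,\partial_yu .
\end{equation}

The rational Cherednik algebra $\HH$ is the subalgebra of $\calD(\goc_{\rm reg})\rtimes W$ generated by $\C[\goc]$, $W$ and the $T_y$. Its spherical subalgebra is $\Asp=e\HH e$. We refer to \cite{EG,GGOR} and \cite[Section 2]{BLNS} for the facts below.

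Fix dual bases $x_i$ of $\goc^*$ and $y_i$ of $\goc$, and write $T_i=T_{y_i}$. By the PBW theorem, multiplication identifies $\HH$ with the tensor product of $\C[\goc]$, $\C W$ and $\C[T_1,\dots,T_r]$, taken in any order. In particular the elements $x^aT^\beta e$ form a basis of $\HH e$. On invariant functions, $x^aT^\beta e$ acts as a differential operator of order $|\beta|$ with principal symbol $x^a\xi^\beta$. An element of $\HH e$ is determined by this action. The associated graded of $\Asp$ for the order filtration is $\C[\goc\times\goc^*]^W$.

The commutation relation of $\HH$ gives
\[
\sum_i[T_i,x_i]=r+\sum_{H}\sum_{j=0}^{\ell_H-1}\ell_H(\kappa_{H,j+1}-\kappa_{H,j})\,e_{H,j}.
\]
The formula for $T_y$ shows that the Euler vector field is $\eu=\sum_ix_iT_i-\sum_{H,j}\ell_H\kappa_{H,j}e_{H,j}$. It therefore belongs to $\HH$, and
\begin{equation}\label{eq:euler}
\eu=\sum_iT_ix_i-r-z,\qquad z=\sum_H\sum_{j=0}^{\ell_H-1}\ell_H\kappa_{H,j+1}\,e_{H,j}.
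\end{equation}
The element $z$ is central in $\C W$. Taking traces shows that it acts on $\tau$ by the number $c(\tau)$ of Definition \ref{def:weights}.

We write $\Delta(\tau)=\HH\otimes_{\C[\goc]\rtimes W}\tau$, where $\goc^*$ acts on $\tau$ by zero. By \eqref{eq:euler}, $\eu$ acts on $1\otimes\tau$ by $-r-c(\tau)$.

\subsection{Radial parts}

An operator $P\in\calD(V)^G$ acts on $\C[V]^G=\C[\goc]^W$ as a differential operator $\rad(P)$, of order at most that of $P$.

\begin{theorem}[\cite{BLNS}, with trivial twist]\label{thm:blns}
For every polar representation, the image $\Asp'$ of $\rad$ is contained in $\Asp$, with the parameter $\kappa$ obtained as above from the rank one slices. One has $\Asp'=\Asp$ in each of the following cases: $\Asp$ is simple; $V$ is a symmetric space; $W$ is a Weyl group with no factor of type $E$ or $F$; $r=1$.
\end{theorem}

The normalization of $\kappa$ can be read off in rank one, where $T^\ell x^{\ell(s+1)}=\ell^\ell\prod_j(s+\lambda_j)\,x^{\ell s}$.

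\subsection{Log canonical thresholds}\label{ssec:lct}

For a proper non-zero ideal $\gob=(g_1,\dots,g_q)$ of $\C[V]$, the threshold $\lct(\gob)$ is characterized as follows: $(\max_i|g_i|)^{-2t}$ is locally integrable exactly when $t<\lct(\gob)$. We use four facts.
\begin{enumerate}
\item[(L1)] The largest root of $b_f$ is $-\lct(f)$ \cite[Theorem 10.6]{Kol}.
\item[(L2)] A general linear combination $f$ of the $g_i$ has $\lct(f)=\min(1,\lct(\gob))$ \cite[Proposition 9.2.28]{Laz}.
\item[(L3)] Let $C_m$ be the set of arcs along which $\gob$ vanishes to order at least $m$. Then $\lct(\gob)\leq\codim(C_m)/m$ for all $m\geq1$, with equality for all sufficiently divisible $m$ \cite{Mu2}.
\item[(L4)] The jet schemes of a locally complete intersection variety with rational singularities are reduced and irreducible \cite{Mu1}.
\end{enumerate}

\section{The functional equation over the Cherednik algebra}\label{sec:cher}

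In this section $F\in\C[\goc]^W$ is homogeneous of degree $L\geq2$, with no critical point other than $0$. We write $F_i=\partial_{y_i}F$ and $J=(F_1,\dots,F_r)$. The ideal $J$ is $W$-stable, it contains $F$ by Euler's identity, and $F_1,\dots,F_r$ is a regular sequence.

\subsection{The module generated by $F^s$}

Formula \eqref{eq:leibniz} makes $\C[\goc][F^{-1},s]F^s$ into an $\HH[s]$-module, with
\[
T_i(gF^s)=T_i(g)F^s+s\,gF_i\,F^{s-1}.
\]
The substitution $s\mapsto s+1$ defines an $\HH$-linear automorphism $\mathsf t$ of this module. For a homogeneous polynomial $g$ of degree $j$ we have
\begin{equation}\label{eq:s}
Ls\cdot gF^s=(\eu-j)\,gF^s .
\end{equation}
So $\HH F^s$ and $\HH JF^s$ are stable under $s$, and $s$ is an $\HH$-linear endomorphism of
\[
\calM=\HH F^s/\HH JF^s .
\]

\begin{lemma}\label{lem:ann}
If $P\in\HH e$ and $PF^s=0$, then $P\in\HH Je$.
\end{lemma}

\begin{proof}
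Put $X_{ik}=(F_kT_i-F_iT_k)e$. These elements kill $F^s$. We first show that they lie in $\HH Je$. By \eqref{eq:leibniz},
\[
T_iF_ke=F_kT_ie+T_i(F_k)\,e .
\]
The polynomial $T_i(F_k)=T_iT_k(F)$ is symmetric in $i$ and $k$, because Dunkl operators commute. Hence $X_{ik}=T_iF_ke-T_kF_ie\in\HH Je$.

It remains to prove that $P\in\sum\HH X_{ik}$. We argue by induction on the order $m$ of $P$. If $m=0$, then $P=ge$ for a polynomial $g$, and $g=0$.

Let $m>0$, and let $\sigma(x,\xi)$ be the principal symbol of $P$. The element $PF^s$ has degree at most $m$ in $s$, and the coefficient of $s^m$ is $\sigma(x,F_1,\dots,F_r)F^{s-m}$. Thus $\sigma$ is a relation among the $F_i$ which is homogeneous of degree $m$ in $\xi$. The Rees algebra of a regular sequence is defined by the Koszul relations, so
\[
\sigma=\sum_{i<k}\sigma_{ik}\,(F_k\xi_i-F_i\xi_k),
\]
with $\sigma_{ik}$ homogeneous of degree $m-1$ in $\xi$. Choose combinations $P_{ik}$ of monomials $x^aT^\beta$ with symbols $\sigma_{ik}$. Then $P-\sum P_{ik}X_{ik}$ kills $F^s$ and has smaller order.
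\end{proof}

\begin{proposition}\label{prop:induced}
There is an isomorphism of $\HH$-modules
\[
\calM\simeq\HH\otimes_{\C[\goc]\rtimes W}\Jac(F).
\]
The set of roots of the minimal polynomial $\widetilde B(s)$ of $s$ on $\calM$ is $R(f)$. The multiplicity of a root $u$ is at most the number of degrees $j$ such that $\Jac(F)_j$ contains some $\tau$ with $u=-(r+j+c(\tau))/L$.
\end{proposition}

\begin{proof}
Since $eF^s=F^s$, Lemma \ref{lem:ann} identifies $\calM$ with $\HH e/\HH Je$. We have $\HH e=\HH\otimes_{\C[\goc]\rtimes W}\C[\goc]$, and this gives the isomorphism.

The algebra $\HH$ is a free right $\C[\goc]\rtimes W$-module. Hence the ideals $\Jac(F)_{\geq j}$ induce a finite filtration $\calM^j$ of $\calM$. The quotient $\calM^j/\calM^{j+1}$ is the direct sum of the non-zero modules $\Delta(\tau)$, one for each irreducible summand $\tau$ of $\Jac(F)_j$.

By \eqref{eq:s} the filtration is stable under $s$. On the generating subspace $1\otimes\tau$ of such a summand, \eqref{eq:euler} and \eqref{eq:s} give $Ls=-r-c(\tau)-j$. As $s$ is $\HH$-linear, it acts by this scalar on all of $\Delta(\tau)$. So $s$ is diagonalizable on each $\calM^j/\calM^{j+1}$, with the stated eigenvalues. Both assertions on $\widetilde B$ follow.
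\end{proof}

\begin{remark}
The span of the $F_i$ is isomorphic to $\goc$ as a $W$-module. The Koszul complex therefore gives
\[
\sum_j\tr\big(w\,|\,\Jac(F)_j\big)q^j=\frac{\det(1-q^{L-1}w\,|\,\goc)}{\det(1-qw\,|\,\goc^*)} .
\]
In particular $R(f)$ depends only on the degree of $f$.
\end{remark}

\subsection{The polynomial $B(s)$}

\begin{proposition}\label{prop:B}
Put $B(s)=(s+1)\widetilde B(s)$. For $b\in\C[s]$ the following are equivalent:
\begin{enumerate}
\item $B$ divides $b$;
\item $b(s)F^s\in\HH[s]F^{s+1}$;
\item $b(s)F^s\in\Asp[s]F^{s+1}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Multiplying by $e$ shows that (2) and (3) are equivalent.

By definition $\widetilde B(s)F^s=\sum_iQ_iF_iF^s$ for some $Q_i\in\HH$. Since $(s+1)F_iF^s=T_iF^{s+1}$, we obtain $B(s)F^s=\sum_iQ_iT_iF^{s+1}$. So (1) implies (2).

Conversely, let $b(s)F^s=P(s)F^{s+1}$ with $P(s)\in\HH[s]e$. Write $P(-1)=ge+\sum_iQ_iT_ie$, with $g\in\C[\goc]$ and $Q_i\in\HH$. Setting $s=-1$ in the equation gives $b(-1)F^{-1}=g$. This forces $b(-1)=0$ and $g=0$. Thus $P(s)=(s+1)Q(s)+\sum_iQ_iT_ie$ for some $Q(s)\in\HH[s]$. Dividing the equation by $s+1$ we find
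\[
\frac{b(s)}{s+1}F^s=Q(s)F\cdot F^s+\sum_iQ_iF_iF^s\ \in\ \HH JF^s .
\]
The class of $F^s$ generates $\calM$, so $\widetilde B$ divides $b(s)/(s+1)$.
\end{proof}

\section{Comparison with the functional equation on $V$}\label{sec:comp}

The inclusion $\Asp'\subset\Asp$ is not known to be an equality in general. We show that it is always finite, and that finiteness is enough to control the roots.

\subsection{Finiteness}

The next lemma is a consequence of Theorem \ref{thm:blns} which is close to results of \cite{BLNS}. We include the argument.

\begin{lemma}\label{lem:finite}
The algebra $\Asp$ is a finitely generated left $\Asp'$-module.
\end{lemma}

\begin{proof}
Let $q\in(\Sym^mV)^G$, and let $\partial_q$ be the corresponding operator with constant coefficients. The element $\rad(\partial_q)\in\Asp$ has order at most $m$ and lowers degrees by $m$. In its expansion in the basis $x^aT^\beta e$, every term has $|\beta|\leq m$ and $|\beta|-|a|=m$. Hence $a=0$, and we get a linear map
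\[
(\Sym^mV)^G\to(\Sym^m\goc)^W,
\]
where the target is embedded in $\Asp$ by means of Dunkl operators.

Since $G$ is reductive, the pairing $(q,g)\mapsto\partial_qg$ between $(\Sym^mV)^G$ and $\C[V]^G_m$ is perfect. So our map is injective. Its source has dimension $\dim\C[V]^G_m=\dim\C[\goc]^W_m$, which is also the dimension of its target. It is therefore bijective.

It follows that $\gr\Asp'$ contains $\C[\goc]^W\otimes(\Sym\goc)^W$. The ring $\gr\Asp=\C[\goc\times\goc^*]^W$ is finite over this subring, and lifts of homogeneous generators generate $\Asp$ over $\Asp'$.
\end{proof}

\subsection{The roots}

\begin{proposition}\label{prop:sandwich}
Let $f$ be a nondegenerate invariant, and let $B$ be the polynomial attached to $F=f|_\goc$. There is an integer $n\geq0$ such that
\[
B(s)\ \big|\ b_f(s)\ \big|\ B(s)B(s+1)\cdots B(s+n).
\]
If $\Asp'=\Asp$, then $b_f=B$.
\end{proposition}

\begin{proof}
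Applying the Reynolds operator, we may assume that the operator in a functional equation for $f$ lies in $\calD(V)^G[s]$. Both sides of the equation are then invariant, so it can be tested on $\goc$. For $P\in\calD(V)^G$, the restriction of $Pf^{s+1}$ is $\rad(P)F^{s+1}$: this holds for all large integers $s$, hence identically.

Thus $b_f$ is the monic polynomial of least degree with $b_f(s)F^s\in\Asp'[s]F^{s+1}$. Proposition \ref{prop:B} now gives the first divisibility and the last assertion.

For the second divisibility, put $\Lambda=\Asp[s]F^s$ and $\Lambda'=\Asp'[s]F^s$. By Lemma \ref{lem:finite} we can write $\Asp=\sum_{k=1}^q\Asp'a_k$. Choose $n$ such that $a_kF^s\in\C[\goc]^W[s]F^{s-n}$ for all $k$. Then
\[
\mathsf t^n(a_kF^s)\in\C[\goc]^W[s]F^s\subset\Lambda',
\]
and therefore $\mathsf t^n\Lambda\subset\Lambda'$.

By Proposition \ref{prop:B} we have $B(s)\Lambda\subset\mathsf t\Lambda$. Applying $\mathsf t^i$ gives $B(s+i)\,\mathsf t^i\Lambda\subset\mathsf t^{i+1}\Lambda$. Hence
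\[
B(s)B(s+1)\cdots B(s+n)F^s\in\mathsf t^{n+1}\Lambda\subset\mathsf t\Lambda'=\Asp'[s]F^{s+1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:roots}]
We have $B=(s+1)\widetilde B$, and the set of roots of $\widetilde B$ is $R(f)$ by Proposition \ref{prop:induced}. Both parts follow from Proposition \ref{prop:sandwich}. The cases of surjectivity are those of Theorem \ref{thm:blns}.
\end{proof}

\begin{corollary}\label{cor:largest}
The polynomials $b_f$ and $B$ have the same largest root, with the same multiplicity.
\end{corollary}

\begin{proof}
The largest root of $B$ is not a root of $B(s+i)$ for any $i\geq1$.
\end{proof}

\section{The null cone}\label{sec:null}

Fix an integer $L>d$ which is divisible by all the $d_i$, and let
\[
\gob=\big(p_1^{L/d_1},\dots,p_r^{L/d_r}\big).
\]
Let $f$ be a general linear combination of these generators. Their restrictions have no common zero on $\mathbb P(\goc)$, so $f$ is nondegenerate by Bertini's theorem.

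\subsection{The integrability exponent}

\begin{proposition}\label{prop:lct}
We have $\lct(f)=\lct(\gob)=\nu/L$. If $h(\tau)>d$ for all $\tau\neq\rho$, then $-d/L$ is a simple root of $b_f$.
\end{proposition}

\begin{proof}
Every $\tau$ occurs in the coinvariant algebra, so $\varepsilon(\tau)\leq N\leq L-2$. The ideal $J$ is generated in degree $L-1$. Hence $\tau$ occurs in $\Jac(F)$ in degree $\varepsilon(\tau)$, and in no lower degree.

The largest element of $R(f)$ is therefore $-\nu/L$. It is greater than $-1$, since $\nu\leq d<L$. By Corollary \ref{cor:largest} and (L1) we get $\lct(f)=\nu/L<1$, and then $\lct(\gob)=\nu/L$ by (L2).

Under the additional hypothesis we have $\nu=d$, and the only pair $(\tau,j)$ which gives the root $-d/L$ is $(\rho,N)$. This root is simple in $B$ by Proposition \ref{prop:induced}, hence in $b_f$ by Corollary \ref{cor:largest}.
\end{proof}

The maximum of the absolute values of the generators of $\gob$ is $|\pi|^L$. So Proposition \ref{prop:lct} proves Theorem \ref{thm:nullcone}(1).

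\subsection{Jets}

\begin{proof}[Proof of Theorem \ref{thm:nullcone}(2)]
Define polynomials $p_i^{(j)}\in\C[J_\infty V]$ by
\[
p_i\Big(\sum_jv_jt^j\Big)=\sum_jp_i^{(j)}t^j .
\]
They are homogeneous of positive degree. A finite set of them is thus a regular sequence exactly when its zero locus has the expected codimension, and in that case every subset is a regular sequence too. We show that each of the four conditions is equivalent to
\begin{center}
$(*)$\quad every finite set of the $p_i^{(j)}$ is a regular sequence.
\end{center}

The scheme $J_m\calN$ is cut out by the $p_i^{(j)}$ with $j\leq m$. So (b) is equivalent to $(*)$, and (d) is equivalent to (b) by (L3).

The ring $\C[J_\infty(V\git G)]$ is the polynomial ring on the $p_i^{(j)}$. Give the coordinates of $v_j$ the degree $j+1$. Both rings are then positively graded, with finite-dimensional pieces. By the graded Nakayama lemma, freeness is equivalent to the vanishing of the first Koszul homology of the $p_i^{(j)}$, which is $(*)$. This deals with (c).

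Finally, the arcs along which $\gob$ vanishes to order at least $mL$ are cut out by the $md$ polynomials $p_i^{(j)}$ with $j<md_i$. If $\gamma_m\leq md$ is the codimension of this locus, then (L3) and Proposition \ref{prop:lct} give
\[
\nu=\min_{m\geq1}\gamma_m/m .
\]
Hence $\nu=d$ if and only if $\gamma_m=md$ for every $m$. This is again $(*)$, and $\nu=d$ is condition (a).
\end{proof}

\subsection{Rational singularities}

\begin{proof}[Proof of Theorem \ref{thm:nullcone}(3)]
By part (2), $\dim J_1\calN=2\dim\calN$. So $\calN$ is generically smooth and, being a complete intersection, reduced. Let $U$ be its smooth locus, along which $\pi$ is a submersion. The residue form $\omega=dx/(dp_1\wedge\dots\wedge dp_r)$ generates the dualizing sheaf $\omega_\calN$.

Put $\alpha=d/L=\lct(f)$, and let $\varphi\geq0$ be a smooth function on $V$ with compact support. If $b_f(s)f^s=P(s)f^{s+1}$, integration by parts gives
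\[
b_f(s)\int_V|f|^{2s}\varphi=\int_Vf\,|f|^{2s}\,P(s)^t\varphi
\]
for $\operatorname{Re}s\gg0$, where $P(s)^t$ is the formal adjoint. The left side is holomorphic for $\operatorname{Re}s>-\alpha$, and the right side for $\operatorname{Re}s>-\alpha-\frac12$. The root $-\alpha$ is simple by Proposition \ref{prop:lct}. Hence $(s+\alpha)\int|f|^{2s}\varphi$ remains bounded as $s$ decreases to $-\alpha$. Since $|f|$ is at most a constant times $|\pi|^L$, we conclude that
\begin{equation}\label{eq:bound}
C_\varphi:=\limsup_{t\uparrow d}\ (d-t)\int_V|\pi|^{-2t}\varphi<\infty .
\end{equation}

For $a\in\C^r$ write $|a|=\max_i|a_i|^{1/d_i}$. The volume of $\{|a|\leq\eta\}$ is a constant times $\eta^{2d}$. It follows that there is $C_0>0$ such that
\[
\lim_{t\uparrow d}\ (d-t)\int_{\C^r}|a|^{-2t}g(a)=C_0\,g(0)
\]
for every continuous $g$ with compact support.

Now let $\psi$ be continuous, with $0\leq\psi\leq\varphi$ and with compact support in the open set where $\pi$ is a submersion. We apply the last formula to the fibre integral $g$ of $\psi$. This function is continuous, and $g(0)=\int_U\psi\,|\omega|^2$. From \eqref{eq:bound} we get $C_0\int_U\psi\,|\omega|^2\leq C_\varphi$. Taking the supremum over $\psi$ shows that
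\[
\int_U\varphi\,|\omega|^2<\infty .
\]

Let $\mu:Y\to\calN$ be a resolution, so that $Y$ is the disjoint union of resolutions of the components. The meromorphic form $\mu^*\omega$ is locally square integrable, hence holomorphic. Thus $\mu_*\omega_Y=\omega_\calN$. The subsheaf $\mu_*\omega_Y$ is contained in the product of $\omega_\calN$ with the conductor of the normalization, so $\calN$ is normal. Being a cone, it is irreducible. It is also Cohen--Macaulay, so it has rational singularities by Kempf's criterion \cite[Section 11]{Kol}. The assertion on jets is (L4).
\end{proof}

\subsection{The criterion in three families}

For a partition $\sigma$ we write $\sigma'$ for its transpose and $n(\sigma)=\sum_i(i-1)\sigma_i$. The irreducible representation $\sigma$ of a symmetric group has $\varepsilon(\sigma)=n(\sigma)$, and the sum of all transpositions acts on it by $n(\sigma')-n(\sigma)$.

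We first take $W=G(\ell,1,r)$, with $\ell,r\geq2$. There are two orbits of hyperplanes. Let $\lambda_1,\dots,\lambda_\ell=1$ be the numbers attached to the coordinate hyperplanes. For the other hyperplanes, which have order two, write $\lambda_{H,1}=k+\frac12$.

\begin{corollary}\label{cor:wreath}
With this notation,
\[
\frac\nu\ell=k\binom r2+\min\ \sum_{j=1}^{\ell}\Big(\lambda_j|\sigma^j|+(1-k)\,n(\sigma^j)+k\,n\big((\sigma^j)'\big)\Big),
\]
where the minimum is over the $\ell$-tuples of partitions $(\sigma^1,\dots,\sigma^\ell)$ of total size $r$. In particular:
\begin{enumerate}
\item If $k\geq1$, the conditions of Theorem \ref{thm:nullcone}(2) hold if and only if $\lambda_j\geq1$ for all $j$. If $\lambda_j>1$ for all $j<\ell$, then $\calN$ has rational singularities.
\item If $k=\frac12$, they hold if and only if $r=2$ and $\lambda_j\geq\frac32$ for all $j<\ell$.
\end{enumerate}
\end{corollary}

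\begin{proof}
The tuples index $\Irr W$. We attach the component $\sigma^j$ to the character $x^{j-1}$ of a coordinate subgroup. For the corresponding representation $\tau$ we have
\[
\varepsilon(\tau)=\sum_j\big(\ell\,n(\sigma^j)+(j-1)|\sigma^j|\big).
\]
The coordinate hyperplanes contribute $\sum_j(\ell\lambda_j-j)|\sigma^j|$ to $c(\tau)$. The $\ell\binom r2$ remaining hyperplanes contribute
\[
k\ell\binom r2+k\ell\sum_j\big(n((\sigma^j)')-n(\sigma^j)\big).
\]
Adding these three terms to $r$ gives the formula. The character $\rho$ corresponds to a single column in the component $\sigma^\ell$. For it the sum to be minimized equals $r+(1-k)\binom r2$.

Let $k\geq1$. Since $\sum_jn(\sigma^j)\leq\binom r2$, no tuple gives a smaller value if all $\lambda_j\geq1$. If moreover $\lambda_j>1$ for $j<\ell$, only $\rho$ gives the same value. If some $\lambda_j<1$, a single column in the component $\sigma^j$ gives a smaller value.

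Let $k=\frac12$. For $r\geq3$, the choice $\sigma^\ell=(2,1^{r-2})$ gives a smaller value than $\rho$. For $r=2$, the values are $2\lambda_j+\frac12$ and $\lambda_i+\lambda_j$ with $i\neq j$, and they are to be compared with $\frac52$.
\end{proof}

\begin{corollary}\label{cor:toric}
Suppose that $b_{\delta_H}=(s+1)^{\ell_H}$ for all $H$. Let $M(\tau)$ be the mean of the degrees in which $\tau$ occurs in the coinvariant algebra, counted with multiplicity. Then
\[
\nu=d-\max_\tau\big(M(\tau)-\varepsilon(\tau)\big),
\]
and $\nu=d$ if and only if $W$ is abelian.
\end{corollary}

\begin{proof}
Gutkin's formula \cite{Gut} says that $M(\tau)\dim\tau=\sum_{H,j}j\,n_{H,j}(\tau)$. Hence $c(\tau)=N-M(\tau)$, which gives the value of $\nu$.

If $W$ is abelian, each $\tau$ occurs exactly once, so $M(\tau)=\varepsilon(\tau)$. Otherwise $W$ has an irreducible factor of rank $r_1\geq2$, and this factor has more than $r_1$ hyperplanes. Its representation $\tau$ on linear forms has $\varepsilon(\tau)=1$. Gutkin's formula shows that $M(\tau)$ is the number of these hyperplanes divided by $r_1$, so $M(\tau)>1$.
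\end{proof}

\begin{example}
Let $G=\mathrm{SL}_3$ act on ternary cubics. A Cartan subspace is given by the Hesse pencil, and $W=G_4$ has degrees $4$ and $6$. The reflecting hyperplanes are spanned by triangles. At $xyz$ the slice invariant is the product of the coefficients of $x^3$, $y^3$ and $z^3$, so Corollary \ref{cor:toric} applies. The fake degrees of $G_4$ are
\[
1,\quad q^4,\quad q^8,\quad q+q^3,\quad q^3+q^5,\quad q^5+q^7,\quad q^2+q^4+q^6 .
\]
Hence $\nu=8$, whereas $d=10$.
\end{example}

\begin{example}
Let $\mathrm{SO}_n$ act on complex symmetric $n\times n$ matrices, with $n\geq2$. Here $W=S_n$ and $\lambda_{H,1}=1$, so $2c(\sigma)=\binom n2+n(\sigma')-n(\sigma)$. The integrability exponent of the spectral radius is therefore
\[
\nu=\frac{n(n+3)}4+\frac12\min_{\sigma\vdash n}\big(n(\sigma)+n(\sigma')\big)=\frac{n^2}4+\frac{\sqrt2}3\,n^{3/2}+O(n).
\]
The minimum is attained by filling the antidiagonals of the Young diagram one after another. For comparison, $d=n(n+1)/2$, and $\nu<d$ as soon as $n\geq3$.
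\end{example}

\appendix
\section{The adjoint representation}\label{sec:adj}

\subsection{The theorem of Eisenbud and Frenkel}

Let $V=\gog$ be a reductive Lie algebra. Each $\delta_H$ is the Killing form of $\mathfrak{sl}_2$, so $\lambda_{H,1}=\frac32$ and $\kappa_{H,1}=1$. With $M(\tau)$ as in Corollary \ref{cor:toric}, Gutkin's formula gives $c(\tau)=2N-2M(\tau)$.

Let $\Phi_\tau(q)$ be the fake degree of $\tau$. By a theorem of Beynon and Lusztig \cite{BL}, there is $\tilde\tau\in\Irr W$ with $\Phi_{\tilde\tau}(q)=q^{2M(\tau)}\Phi_\tau(q^{-1})$. Thus
\[
h(\tau)=r+2N-\deg\Phi_{\tilde\tau}\geq r+N=d .
\]
Equality holds only if $\tilde\tau$ is the sign character $\rho$. In that case $\tau$ has dimension one and $M(\tau)=N$, so $\tau=\rho$.

Theorem \ref{thm:nullcone} now recovers the theorem of Eisenbud and Frenkel. The numbers $c(\tau)$ increase with the $\lambda_{H,1}$. So the same conclusion holds for every polar representation such that $W$ is a Weyl group and all $\delta_H$ have rank at least three.

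\subsection{The trace of a power}

For the adjoint representation we can also determine multiplicities. The parameter is integral, so the category $\mathcal O$ of $\HH$ is semisimple \cite{BEG}. Hence $\calM$ is a direct sum of modules $\Delta(\tau)$, and $\eu$ is diagonalizable on it. The endomorphism $s$ commutes with $\eu$ and agrees with $\eu/L$ on the generator. So $\widetilde B$ has simple roots. Since $\Asp'=\Asp$ by Theorem \ref{thm:blns}, every nondegenerate invariant $f$ on $\gog$ has
\begin{equation}\label{eq:adj}
b_f(s)=(s+1)\prod_{u\in R(f)}(s-u).
\end{equation}

\begin{proposition}
Let $L\geq2$. Write $n=n_1+\dots+n_{L-1}$ with non-negative integers which differ from one another by at most one, and put $m_0=\frac12(n^2+\sum_in_i^2)$. The Bernstein--Sato polynomial of $\tr X^L$ on $\mathfrak{gl}_n$ is
\[
(s+1)\prod_{m=m_0}^{n(n+L-2)}\Big(s+\frac mL\Big).
\]
\end{proposition}

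\begin{proof}
Here $F=\sum_ix_i^L$ and $\Jac(F)=(\C[x]/x^{L-1})^{\otimes n}$. By Schur--Weyl duality, the graded multiplicity of the partition $\sigma$ is the Schur polynomial $s_\sigma(1,q,\dots,q^{L-2})$. This is non-zero exactly when $\sigma$ has at most $L-1$ rows. Up to a shift it is the character of an $\mathfrak{sl}_2$-module, so its exponents fill the whole interval from $n(\sigma)$ to $n(L-2)-n(\sigma)$.

We have $c(\sigma)=\binom n2+n(\sigma')-n(\sigma)$. The numbers $n+j+c(\sigma)$ therefore fill an interval of integers $I_\sigma$. Its lower end is $\frac12(n^2+\sum_i\sigma_i^2)$, and its length is
\[
n(L-2)-2n(\sigma)=\sum_{1\leq i<k\leq L-1}(\sigma_i-\sigma_k).
\]
The smallest lower end is $m_0$. The largest upper end is $n(n+L-2)$, attained at $\sigma=(n)$.

If $\sigma\neq(n)$, move one box from its last non-zero row, say row $p$, to the first row. The lower end increases by $\sigma_1-\sigma_p+1$, which exceeds the length of $I_\sigma$ by at most one. Repeating this step leads from the balanced partition to $(n)$ without leaving a gap. So the union of the $I_\sigma$ is the interval from $m_0$ to $n(n+L-2)$, and \eqref{eq:adj} gives the result.
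\end{proof}

\end{document}
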